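# Hilbert functions that force the Cohen–Macaulay property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris found two smooth space curves with the same Hilbert function, exactly one of which is arithmetically Cohen–Macaulay (ACM). Migliore and Nagel asked which ACM Hilbert functions rule out such behavior, and how the answer changes for integral or smooth curves. We solve this problem. For unmixed subschemes of any codimension and positive dimension, the ACM property is forced only by the Hilbert functions of hypersurfaces and of codimension two subschemes on a quadric, each taken in its linear span. For reduced subschemes of codimension two, it is forced exactly when the associated strict partition grows faster than the Fibonacci recursion. For integral subschemes of codimension two, the criterion is a three-term inequality on the repeated entries of the numerical character. Whenever this inequality fails, there are two smooth connected space curves with the given Hilbert function, one ACM and the other not. Thus we find all Hilbert functions for which Harris's phenomenon occurs in codimension two. We also show that his curve has the least possible degree.

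## 1. Introduction

The Hilbert function is among the most accessible invariants of a projective scheme, and one would like to know when it decides whether the scheme is arithmetically Cohen–Macaulay (ACM). Macaulay's theorem gives a necessary condition: the $h$-vector must be an O-sequence. A scheme satisfying it is called *numerically ACM*. The condition is not sufficient, even for smooth space curves. Harris gave an ACM curve and a non-ACM curve of degree 10 and genus 11 with the same Hilbert function (see [MN, Section 2]).

Migliore and Nagel [MN] showed that every codimension two even liaison class contains numerically ACM subschemes, and they constructed an infinite family of smooth examples. They then asked which ACM Hilbert functions force a curve to be ACM, whether there are finitely many, and what happens for smooth or integral curves [MN, Remark 7.5]. They also asked whether Harris's curve is the smallest integral example [MN, Question 6.4].

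Several partial results are known. Cioffi and Di Gennaro [CD1, CD2] proved that a locally Cohen–Macaulay, equidimensional, codimension two subscheme with positive $h$-vector is ACM if it lies in a complete intersection whose degree exceeds its own by at most five. They also treated some further families. Examples of Davis [D] show that five cannot be replaced by a larger number. Gorla [G] studied a different problem, in which the general plane section of a curve is prescribed. Murai and Hibi [MH] determined the possible depths of arbitrary ideals with a given Hilbert function, with no unmixedness assumption.

In this paper we give necessary and sufficient conditions. They are stated in Section 3. Theorem 3.1 treats unmixed subschemes of every codimension. Theorem 3.2 treats reduced subschemes of codimension two, where the answer is a Fibonacci inequality. Our main result, Theorem 3.3, treats integral subschemes of codimension two and smooth space curves, where the answer is a similar inequality with three terms. None of the criteria depends on the dimension, and no local Cohen–Macaulay hypothesis is made.

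Sufficiency is proved in Section 4, for all three classes at once. We approximate the ideal by modules of projective dimension at most one, adding generators in increasing degree. If an approximation fails to be saturated in a suitable sense, duality produces an additional element of the ideal in an explicitly bounded degree. The inequalities say precisely that the Hilbert function leaves no room for this element.

Sections 5 and 6 show that the bound is sharp. The smooth curves in Section 6 come from reflexive sheaves with many collinear singular points. In Section 7 we give examples, answer the question about Harris's curve, and show that the forcing Hilbert functions form an infinite but very sparse set.

## 2. Background

Let $K$ be an algebraically closed field of characteristic zero, and let $R=K[x_0,\dots,x_n]$. Subschemes of $\mathbb P^n$ are assumed to be of positive dimension and *unmixed*, that is, all associated primes of their ideals have the same height. For a finitely generated graded module $M$, put
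$$p(M)=(1-z)^{n+1}\sum_d \dim_K[M]_d\,z^d .$$
If $X$ has codimension $c$, then $p(R/I_X)=(1-z)^c\sum h_iz^i$, and $h=(h_0,\dots,h_e)$ is the *$h$-vector* of $X$. Passing to a cone preserves the $h$-vector, and it does not affect whether $X$ is unmixed, reduced, integral or ACM.

In codimension two, the O-sequences correspond bijectively to sequences of integers $N=(n_1\le\dots\le n_s)$ with $n_1\ge s\ge1$, by the formula
$$p(I_X)=z^s+(1-z)\sum_{i=1}^s z^{n_i}. \tag{2.1}$$
Here $s$ is the initial degree of $I_X$, and each $d\ge s$ occurs $h_{d-1}-h_d$ times in $N$. We call $N$ the *character* of $X$. For ACM schemes it is the numerical character of Gruson and Peskine [GP], written in increasing order. Note that we attach it to $X$ itself, and not to a hyperplane section. The integers
$$\lambda_i=n_i+i-s$$
satisfy $1\le\lambda_1<\dots<\lambda_s$ and $\sum\lambda_i=\deg X$.

We say that $N$ has *no gaps* if $n_{i+1}\le n_i+1$ for all $i$.

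**Theorem 2.1** ([GP]; see [H2, Theorem 1.2]). *The character of an integral ACM subscheme of codimension two has no gaps. Every character without gaps is the character of a smooth connected ACM curve in $\mathbb P^3$.*

Suppose that $N$ has no gaps, and put $t=n_1$. Delete from $N$ one copy of each value that occurs. We call the remaining entries $m_1\le\dots\le m_k$ the *repeated entries* of $N$, and we set $m_0=t$. The values occurring in $N$ are $t,t+1,\dots,s+t-k-1$. Hence $k<s$ and $m_k<s+t-k$, and (2.1) becomes
$$p(I_X)=z^s+z^t+(1-z)\sum_{i=1}^k z^{m_i}-z^{s+t-k}. \tag{2.2}$$

We will use basic double linkage [LR] in the following form (cf. [MN, Lemma 3.1]).

**Lemma 2.2.** *Let $Y\subset\mathbb P^3$ be a curve or the empty set. Let $F\in I_Y$ have degree $d\ge1$, and let $\ell$ be a linear form not dividing $F$. Then $\ell I_Y+(F)$ is the ideal of a curve $Y'$ of degree $\deg Y+d$, supported on $Y\cup V(\ell,F)$, and*
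$$p(I_{Y'})=z\,p(I_Y)+(1-z)z^d .$$
*The curve $Y'$ is ACM if and only if $Y$ is ACM or empty.*

Comparing degrees, we see that $Y'$ is reduced if $Y$ and $V(\ell,F)$ are reduced and have no common component. By Bertini's theorem this holds for general $\ell$ and $F$, provided that $Y$ is reduced and $I_Y$ is generated in degrees $\le d$.

Finally, we recall two facts about modules. A torsion-free module $E$ embeds in $E^{**}$, and every homomorphism $E\to R$ extends uniquely to $E^{**}$. A reflexive graded module of rank one is free.

## 3. The classification

**Theorem 3.1.** *Let $n>c\ge2$, and let $h$ be a finite O-sequence with $h_1\le c$. Every unmixed codimension $c$ subscheme of $\mathbb P^n$ with $h$-vector $h$ is ACM if and only if either $h_1\le1$, or $h_1=2$ and $h_2\le2$.*

**Theorem 3.2.** *Let $n\ge3$, and let $N$ be a character. Every reduced equidimensional codimension two subscheme of $\mathbb P^n$ with character $N$ is ACM if and only if*
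$$\lambda_{j+1}>\lambda_j+\lambda_{j-1}\qquad\text{for } 2\le j\le s-1. \tag{F}$$

**Theorem 3.3.** *Let $n\ge3$, and let $N$ be a character without gaps, with repeated entries $m_1\le\dots\le m_k$. The following conditions are equivalent:*

(a) *Every integral codimension two subscheme of $\mathbb P^n$ with character $N$ is ACM.*

(b) *Every smooth connected curve in $\mathbb P^3$ with character $N$ is ACM.*

(c) *We have*
$$m_{j+1}>m_j+m_{j-1}+m_{j-2}-(s+t-j+2)\qquad\text{for } 2\le j\le k-1. \tag{T}$$

An integral codimension two subscheme cannot be ACM if its $h$-vector is not an O-sequence, or if its character has a gap. So Theorems 2.1 and 3.3 together account for all Hilbert functions.

**Corollary 3.4.** *A Hilbert function is shared by an ACM and a non-ACM integral codimension two subscheme of $\mathbb P^n$ if and only if it is given by a character without gaps that violates* (T). *If $n=3$, both subschemes can then be chosen to be smooth.*

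## 4. Growth conditions that force the ACM property

In this section we prove that the numerical conditions in Theorems 3.1–3.3 are sufficient. The arguments work in every characteristic.

Let $I$ be an unmixed ideal of height two with character $N$. We treat two situations together, distinguished by an integer $\varepsilon$.

- **$\varepsilon=1$.** Either $I$ is radical or $s\le2$. Put $k=s$, $a_0=s$, $a_i=n_i$ for $i\ge 1$, and $c_j=s-j$.
- **$\varepsilon=2$.** The ideal $I$ is prime and $N$ has no gaps. Put $a_{-1}=s$, $a_i=m_i$ for $0\le i\le k$, and $c_j=s+t-j$.

In both situations the $a_i$ are non-decreasing, and
$$p(I)=\sum_{i=1-\varepsilon}^{0}z^{a_i}+(1-z)\sum_{i=1}^k z^{a_i}-(\varepsilon-1)z^{c_k}. \tag{4.1}$$
For $1\le j\le k$, put
$$b_j=a_{j-\varepsilon}+\dots+a_j-c_j-2 .$$
These integers are increasing, and $b_1=a_1-1$. Condition (F) for $\varepsilon=1$ and condition (T) for $\varepsilon=2$ both say that
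$$a_{j+1}>b_j\qquad\text{for } 1\le j<k. \tag{4.2}$$

**Proposition 4.1.** *If* (4.2) *holds, then $R/I$ is Cohen–Macaulay.*

We assume (4.2) for the rest of the section. It implies that
$$a_{j+1}-a_j\ \ge\ a_{j-1}-s+j-1\ \ge\ j-1\qquad\text{for } 2\le j<k. \tag{4.3}$$

**Definition 4.2.** Let $0\le j\le k$. A *$j$-th approximation* of $I$ consists of a torsion-free module $E$ with a free resolution, not necessarily minimal,
$$0\to F_1=\bigoplus_{i=1}^j R(-a_i-1)\xrightarrow{\ \Phi\ }F_0=\bigoplus_{i=1-\varepsilon}^{j}R(-a_i)\to E\to0, \tag{4.4}$$
together with a non-zero homomorphism $\varphi:E\to I$ of degree zero. If $\varepsilon=2$, we also require that $\varphi(E)$ have height two and that the localization $E_I$ be free.

A $0$-th approximation exists. For $\varepsilon=1$, use a form $f\in I$ of degree $s$. For $\varepsilon=2$, use $f$ and a form $g\in I$ of degree $t$ that is not a multiple of $f$. These two forms are coprime, since $f$ is irreducible.

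For any torsion-free module $G$ with a map $\varphi:G\to I$, define
$$\overline G=\{\xi\in G^{**}\mid\varphi(\xi)\in I\}.$$
We call $G$ *closed* if $\overline G=G$. The following lemma explains the integers $b_j$.

**Lemma 4.3.** *Let $E$ be a torsion-free module with resolution* (4.4). *Let $P$ be a homogeneous prime of height two such that $E_P$ is not free. Then there is a homogeneous element $\xi\in E^{**}\setminus E$ with $P\xi\subset E$ and $\deg\xi\le b_j$.*

*Proof.* The columns of $\Phi$ are linearly dependent modulo $P$. Let $i$ be minimal such that the first $i$ columns are dependent. Choose $i-1$ rows on which the first $i-1$ columns have a non-zero minor modulo $P$. Cramer's rule gives a non-zero element $v\in F_1/PF_1$ with $\Phi v=0$. Its degree is the sum of the degrees of the $i$ columns minus the sum of the degrees of the chosen rows. Hence
$$\deg v\le\sum_{l=1}^i(a_l+1)-\sum_{l=1-\varepsilon}^{i-1-\varepsilon}a_l=b_i+2\le b_j+2 .$$

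Let $A\subset R/P$ be a general linear Noether normalization. The module
$$\omega=\operatorname{Ext}^2_R(R/P,R)\cong\operatorname{Hom}_A(R/P,A)(2)$$
is torsion-free over $R/P$. The trace gives a non-zero element $w\in\omega$ of degree $-2$. Thus $v\otimes w$ is a non-zero element of degree at most $b_j$ in
$$\ker(F_1\otimes\omega\to F_0\otimes\omega)\cong\operatorname{Ext}^1_R(R/P,E).$$
Since $E^{**}$ is reflexive and $P$ has height two, we have $\operatorname{Ext}^i_R(R/P,E^{**})=0$ for $i\le1$. Therefore
$$\operatorname{Ext}^1_R(R/P,E)\cong\operatorname{Hom}_R(R/P,E^{**}/E),$$
and the claim follows. ∎

**Lemma 4.4.** *Every $j$-th approximation $(E,\varphi)$ is closed, and the Hilbert series of $I/\varphi(E)$ is*
$$\frac{1}{(1-z)^n}\Big(\sum_{i>j}z^{a_i}-(\varepsilon-1)\sum_{c_k\le d<c_j}z^d\Big). \tag{4.5}$$

*Proof.* If $\varepsilon=1$, then $E^{**}\cong R(-c_j)$ and $\varphi$ is injective.

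If $\varepsilon=2$, then $E^{**}/E$ is annihilated by an element outside the prime $I$, because $E_I$ is free. Hence $\overline E=E^{**}$. The kernel of $\varphi$ on $E^{**}$ is reflexive of rank one. Since the image has height two, comparing first Chern classes shows that this kernel is $R(-c_j)$.

In both cases, (4.1) and (4.4) show that (4.5) is the sum of the Hilbert series of $I/\varphi(\overline E)$ and of $\overline E/E$. So it suffices to prove that $\overline E=E$. This is clear for $j=0$, since then $E$ is free. It is also clear for $j=k$, since then (4.5) is zero.

Let $0<j<k$. The series (4.5) vanishes in degrees less than $a_{j+1}$; here we use that $a_k<c_k$ if $\varepsilon=2$. By (4.2), it follows that
$$[\overline E/E]_d=0\qquad\text{for } d\le b_j. \tag{4.6}$$

Suppose that $\overline E\ne E$, and let $P$ be an associated prime of $\overline E/E$. Then $E_P\neq E_P^{**}$, so $E_P$ is not free and $P$ has height at least two. If the height were at least three, then $E_P$ would have depth at least two by (4.4). In that case $P$ could not be associated to $E^{**}/E$. So $P$ has height two, and Lemma 4.3 provides an element $\xi$. We claim that $\xi\in\overline E$, which contradicts (4.6).

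For $\varepsilon=2$ the claim is clear. For $\varepsilon=1$, identify $E^{**}$ with $R(-c_j)$. Then $\varphi$ is multiplication by a form $F$ of degree $c_j<s$. The modules $E\subset\overline E$ are twists of ideals $J\subset J'=I:F$, and $J'$ is unmixed of height two. It suffices to show that $\xi\in J'_Q$ for each associated prime $Q$ of $J'$.

If $Q\ne P$, then $\xi\in J_Q$, because $P\xi\subset J$. Now let $Q=P$, and recall that $J_P\subsetneq J'_P$.

- If $I$ is radical, then $J'_P=PR_P$. So $\xi$ cannot be a unit of $R_P$, and hence $\xi\in J'_P$.
- Otherwise $s\le 2$, so $j=1$ and $R_P/J_P$ is an Artinian complete intersection. The class of $\xi$ lies in its socle, which is contained in the non-zero ideal $J'_P/J_P$.

This proves the claim. ∎

**Lemma 4.5.** *If $I$ has a $j$-th approximation with $j<k$, then it has a $j'$-th approximation for some $j'>j$.*

*Proof.* Let $(E,\varphi)$ be the given approximation, and put $W=I/\varphi(E)$ and $a=a_{j+1}$. By Lemma 4.4, $W$ begins in degree $a$, and $\dim[W]_a=\#\{i>j\mid a_i=a\}$. Moreover, the Hilbert series of $W$ is coefficientwise at most
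$$(1-z)^{-n}\sum_{i>j}z^{a_i}. \tag{4.7}$$

We first extend $\varphi$ to a closed torsion-free module $G\supset E$. Write $B=G/E$, and let $a+d$ be the least degree in which the induced map $B\to W$ is not injective. We will arrange that $d\ge1$ and that one of the following holds:

(i) $B=R(-a)$, and $a_{j+i}=a+i-1$ for $1\le i\le d$.

(ii) $j=0$, $a_1=a_2=a$, and $B\cong(\ell_1,\ell_2)(1-a)$ for independent linear forms $\ell_1,\ell_2$. Moreover, either $d=1$, or $d=2$ and $a_3=a+1$.

*Case 1: $j+1=k$ or $a_{j+1}<a_{j+2}$.* Let $G=E\oplus R(-a)$, and send the new generator to any element of $[I]_a$ outside $\varphi(E)$. Then $G$ is closed because $E$ is.

Let $\delta$ be maximal such that $a_{j+i}=a+i-1$ for $1\le i\le\delta$. By (4.3) and the assumption of this case, all later $a_i$ exceed $a+\delta$. So (4.7) gives $\dim[W]_{a+\delta}\le\dim[R]_\delta-1$. Hence $d\le\delta$, and (i) holds.

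*Case 2: $a_{j+1}=a_{j+2}$.* By (4.3) we have $j=0$, so $E$ is free. Also $a_3\ge a+1$ and $a_4\ge a+3$, whenever these are defined. Choose $p_1,p_2\in[I]_a$ that give a basis of $[W]_a$. By (4.7), $\dim[W]_{a+1}\le2n+1$. So there are linear forms $\ell_1,\ell_2$, not both zero, with $\ell_1p_1+\ell_2p_2\in\varphi(E)$.

If $\ell_1,\ell_2$ are dependent, then a non-zero element of $[W]_a$ is annihilated by a linear form. Using this element to define $G=E\oplus R(-a)$, we obtain (i) with $d=1$.

Assume that $\ell_1,\ell_2$ are independent. Let $\zeta_1\in E\oplus R(-a)^2$ be the relation just found, and put
$$G=(E\oplus R(-a)^2)/R\zeta_1 .$$
Then $B\cong(\ell_1,\ell_2)(1-a)$, so $G$ is torsion-free, and $p(B)=2z^a-z^{a+1}$. Compare this with (4.7). If $k=2$ or $a_3>a+1$, we get $\dim [W]_{a+1}<\dim [B]_{a+1}$. If $a_3=a+1$, we get $\dim[W]_{a+2}<\dim[B]_{a+2}$. Thus (ii) holds, once we show that $G$ is closed.

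If the entries of $\zeta_1$ generate an ideal of height at least three or the unit ideal, then $G$ is reflexive, hence closed. Otherwise all entries lie in $P=(\ell_1,\ell_2)$. After changing $p_1,p_2$ by elements of $\varphi(E)$, we may then assume that $\ell_1p_1+\ell_2p_2=0$. So $p_1=\ell_2u$ and $p_2=-\ell_1u$ for a form $u$ of degree $a-1$. Hence
$$G=E\oplus P(1-a)\ \subset\ G^{**}=E\oplus R(1-a),$$
and $\varphi$ is multiplication by $u$ on the second summand. We have $u\notin I$, since $[W]_{a-1}=0$ and $p_1\notin\varphi(E)$. Therefore $I:u$ is an unmixed ideal of height two that contains $P$. So it equals $P$, and $G$ is closed.

*The new approximation.* In either case, there is an element $\zeta\in\ker\varphi\subset G$ of degree $a+d$ with non-zero image in $B$, and there is none of smaller degree. Put $E'=G/R\zeta$.

The saturation of $R\zeta$ in $G^{**}$ is reflexive of rank one, so it is generated by one homogeneous element $\eta$. We have $\varphi(\eta)=0$, and thus $\eta\in G$, because $G$ is closed. The image of $\eta$ in $B$ is non-zero, so $R\eta=R\zeta$ by minimality of the degree. Hence $E'$ is torsion-free.

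Put $j'=j+d$ in situation (i), and $j'=d+1$ in situation (ii). The mapping cone gives a resolution of $E'$ of length one. After adding the trivial complexes $R(-a-i)\to R(-a-i)$ for $1\le i<d$, it has the form (4.4) for $j'$.

The module $E$ embeds in $E'$, and $E'/E$ is annihilated by a non-zero form of degree $j'-j$. If $\varepsilon=2$, this degree is at most $k<s$. So the form is not in $I$, and $E'_I=E_I$ is free. Thus $E'$, with the map induced by $\varphi$, is a $j'$-th approximation. ∎

*Proof of Proposition 4.1.* By Lemma 4.5 there is a $k$-th approximation $(E,\varphi)$. By Lemma 4.4 and its proof, $\varphi:E\to I$ is surjective, with kernel $0$ if $\varepsilon=1$ and $R(-c_k)$ if $\varepsilon=2$. Hence $I$ has projective dimension one. ∎

This proves the sufficiency of (F) in Theorem 3.2, and it shows that (c) implies (a) and (b) in Theorem 3.3.

For Theorem 3.1, note that $I_X$ contains $c-h_1$ independent linear forms. If $h_1\le1$, then $X$ is a complete intersection. If $h_1=2$ and $h_2\le2$, then $X$ has codimension two in its linear span and $s=2$. Condition (4.2) holds in this case, so Proposition 4.1 applies.

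## 5. Unmixed and reduced numerically ACM schemes

We now turn to the converse statements. The first construction imitates the equations of the extremal space curves of Martin-Deschamps and Perrin [MP].

*End of the proof of Theorem 3.1.* Let $h=(h_0,\dots,h_e)$ satisfy $h_1\ge3$, or $h_1=2$ and $h_2=3$. Write $R=T[y_1,\dots,y_c]$, where $T=K[w_0,\dots,w_{n-c}]$.

The sequence $(h_0,\dots,h_e,1)$ is an O-sequence. Let $J\subset K[y_1,\dots,y_c]$ be the lexsegment ideal whose quotient has this Hilbert function. There are two distinct non-constant monomials $u_1,u_2$ in $y_1,\dots,y_{c-1}$ that are not in $J$. Indeed, take $y_{c-2},y_{c-1}$ if $h_1\ge3$, and $y_{c-1},y_{c-1}^2$ otherwise.

Multiply $u_i$ by the largest power of $y_c$ for which the product $v_i$ is not in $J$. Since $J$ is a lexsegment ideal, $y_lv_i\in J$ for every $l$. The only monomial of degree $e+1$ outside $J$ is $y_c^{e+1}$, so $\alpha_i=e+1-\deg v_i$ is positive. Put
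$$g=w_0^{\alpha_1}v_1+w_1^{\alpha_2}v_2,\qquad I=JR+(g).$$

The ring $R/JR$ is a free $T$-module, and $g$ generates the ideal $Tg$ in it. So $R/I$ has $h$-vector $h$. As a $T$-module, $R/I$ is the direct sum of a free module and a twist of the ideal $(w_0^{\alpha_1},w_1^{\alpha_2})$. It is therefore torsion-free but not free. This means that $I$ is unmixed of height $c$ and that $R/I$ is not Cohen–Macaulay. ∎

For reduced schemes we use unions of plane curves that have a line of high secant order.

*End of the proof of Theorem 3.2.* Suppose that $\lambda_{j+1}\le\lambda_j+\lambda_{j-1}$ for some $j$ with $2\le j\le s-1$. By taking cones, we may assume that $n=3$. Define
$$\pi_0=1,\qquad \pi_i=z\pi_{i-1}+(1-z)z^{\lambda_i}.$$
Then $\pi_s$ is the right-hand side of (2.1).

Starting with the empty set, apply Lemma 2.2 with general forms of degrees $\lambda_1,\dots,\lambda_{j-2}$. We obtain a reduced ACM curve $Y$, which is empty if $j=2$, with $p(I_Y)=\pi_{j-2}$.

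Let $L=V(x,y)$ be a general line, with $x,y$ general linear forms. If $Y$ is non-empty, its $h$-vector ends in degree $\lambda_{j-2}-1$. Hence $[I_Y]_d\to[R/I_L]_d$ is surjective for all $d\ge\lambda_{j-1}$. Put
$$r=\lambda_{j-1}+\lambda_j-\lambda_{j+1},\qquad q=\lambda_{j+1}-1,$$
so that $0\le r<\lambda_{j-1}\le\lambda_j-1$. Choose $F,G\in I_Y$ of degrees $\lambda_{j-1}$ and $\lambda_j-1$ whose restrictions to $L$ have simple zeros, exactly $r$ of which are common. Then the plane curves $V(y,F)$ and $V(x,G)$ are reduced. Let
$$X'=Y\cup V(y,F)\cup V(x,G).$$
By Lemma 2.2, the ideal $x\,(yI_Y+(F))+(yG)$ defines the reduced ACM curve $D=X'\cup L$. We have $p(I_D)=\pi_j$, and $I_D$ is generated in degrees $\le\lambda_j$.

The curve $X'$ meets $L$ in $\lambda_{j-1}+\lambda_j-1-r=q$ points, and the intersection scheme is reduced. This is clear at a zero of only one of $F$ and $G$. At a common zero, $X'$ has two smooth branches. They are transversal to $L$ and lie in different planes through $L$, so their union lies on a smooth surface transversal to $L$.

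The module $I_{X'}/I_D$ has depth two, since $D$ is ACM. It is isomorphic to the ideal $(I_{X'}+I_L)/I_L$ of the polynomial ring $R/I_L$ in two variables. So this ideal is principal, generated in degree $q$. It follows that
$$p(I_{X'})=\pi_j+(1-z)^2z^q,$$
and that $I_{X'}$ is generated in degrees $\le q$. Since $q\ge\lambda_j$, the $h$-vector of $X'$ has the entry $-1$ in degree $q$. Thus $X'$ is not ACM.

Now apply Lemma 2.2 to $X'$ with a general form of degree $q+2$. The result is a reduced non-ACM curve whose ideal is generated in degrees $\le q+2$ and has
$$p=z\pi_j+(1-z)^2z^{q+1}+(1-z)z^{q+2}=\pi_{j+1}.$$
Further general basic double links, with forms of degrees $\lambda_{j+2},\dots,\lambda_s$, give a reduced non-ACM curve with character $N$. ∎

## 6. Smooth numerically ACM curves

In this section we complete the proof of Theorem 3.3. By taking cones, it suffices to prove the following.

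**Proposition 6.1.** *If $N$ has no gaps and violates* (T), *then there is a smooth connected non-ACM curve in $\mathbb P^3$ with character $N$.*

We use rank two reflexive sheaves on $\mathbb P^3$ and their elementary transformations along planes [H1]. The use of curvilinear sheaves to produce smooth curves goes back to Hartshorne and Hirschowitz [HH]; see also [B]. We write $p(\mathcal E)$ for $p(H^0_*(\mathcal E))$.

A rank two reflexive sheaf $\mathcal E$ is *curvilinear* if $\mathcal Ext^1(\mathcal E,\mathcal O)$ is locally a quotient of the structure sheaf of a smooth curve. Equivalently, at each singular point $\mathcal E$ is the cokernel of a map $(g_1,g_2,g_3):\mathcal O\to\mathcal O^3$ in which the linear parts of the $g_i$ span a space of dimension at least two.

A section of $\mathcal E(d)$ that vanishes in codimension two has a zero scheme $C$, and there is an exact sequence
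$$0\to\mathcal O(-d)\to\mathcal E\to\mathcal I_C(d+c_1(\mathcal E))\to0 .$$
In the next two lemmas a smooth curve is allowed to be empty.

**Lemma 6.2.** *Let $\mathcal E$ be curvilinear.*

(a) *If a local section at a singular point $w$ has a general value in $\mathcal E\otimes K(w)$, then its zero scheme is a smooth curve near $w$.*

(b) *Let $\sigma_0\in H^0(\mathcal E(d))$, and let $V\subset H^0(\mathcal E(d))$ be a subspace that generates $\mathcal E(d)$ on an open set $U$. Then the zero scheme of a general element of $\sigma_0+V$ is a smooth curve on $U$.*

*Proof.* (a) Represent the section by $(\sigma_1,\sigma_2,\sigma_3)$. The ideal of its zero scheme is generated by $g_1\sigma_3-g_3\sigma_1$ and $g_2\sigma_3-g_3\sigma_2$. These have independent linear parts when the value at $w$ is general.

(b) Over the locally free locus in $U$ the incidence variety is smooth, so generic smoothness applies. At the finitely many remaining points, use (a). ∎

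**Lemma 6.3.** *Let $\mathcal E$ be curvilinear, and let $\sigma\in H^0(\mathcal E(m+1))$ vanish on a smooth curve $C$. Let $V(\ell)$ be a plane containing no component of $C$. Then the sheaf $\mathcal E'$ defined by*
$$0\to\mathcal O(-m-1)\xrightarrow{(\sigma,\ell)}\mathcal E\oplus\mathcal O(-m)\to\mathcal E'\to0$$
*is reflexive and curvilinear. Moreover,*
$$c_1(\mathcal E')=c_1(\mathcal E)+1,\qquad H^1_*(\mathcal E')\cong H^1_*(\mathcal E),\qquad p(\mathcal E')=p(\mathcal E)+(1-z)z^m .$$

*Proof.* The sheaf $\mathcal E'$ has local projective dimension at most one. It is locally free outside the finite set $\operatorname{Sing}\mathcal E\cup(C\cap V(\ell))$. Hence it is reflexive.

The quotient $\mathcal E'/\mathcal O(-m)$ is a twist of $\mathcal I_C$. So $\mathcal Ext^1(\mathcal E',\mathcal O)$ is locally a quotient of $\mathcal Ext^1(\mathcal I_C,\mathcal O)\cong\mathcal O_C$. The remaining statements follow from the defining sequence. ∎

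We call the passage from $\mathcal E$ to $\mathcal E'$ *adding a generator of degree $m$*. By Lemma 6.2, it can be carried out with general $\sigma$ and $\ell$ whenever $\mathcal E(m+1)$ is globally generated. Note that the proof of curvilinearity is local.

*Proof of Proposition 6.1.* As in Section 4, put $c_i=s+t-i$. Let (T) fail at the index $j$, where $2\le j\le k-1$. Define
$$r=m_{j+1}-m_j+1,\qquad\rho=m_{j-1}+m_{j-2}+1-c_{j-2}.$$
The failure of (T) says exactly that $1\le r\le\rho$.

*Step 1: A sheaf with $\rho$ collinear singular points.* Start with $\mathcal E_0=\mathcal O(-s)\oplus\mathcal O(-t)$. Add general generators of degrees $m_1,\dots,m_{j-2}$ to obtain $\mathcal E_1,\dots,\mathcal E_{j-2}$. Each $\mathcal E_i$ has a resolution of the form (4.4). So it is $m_i$-regular, with $c_1(\mathcal E_i)=-c_i$ and $H^1_*(\mathcal E_i)=0$.

There is a line $L=V(x,y)$ in the locally free locus of $\mathcal E_{j-2}$ such that
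$$\mathcal E_{j-2}|_L\cong\mathcal O_L(-m_{j-2})\oplus\mathcal O_L(m_{j-2}-c_{j-2}). \tag{6.1}$$
If $j=2$, any line will do. If $j>2$, take a general line in the plane used to add the last generator. On that line $\ell$ vanishes and $\sigma$ has no zeros, which gives the splitting.

Put $m=m_{j-1}$. By (6.1), the bundle $\mathcal E_{j-2}(m+1)|_L$ has a section $(0,\psi)$, where $\psi$ is a form of degree $\rho$ with simple zeros. Since $\mathcal E_{j-2}$ is $m$-regular, the Koszul resolution of $\mathcal O_L$ shows that this section lifts to some $\sigma_0\in H^0(\mathcal E_{j-2}(m+1))$. Let
$$\sigma=\sigma_0+x\alpha+y\beta,$$
where $\alpha,\beta$ are general sections of the globally generated sheaf $\mathcal E_{j-2}(m)$.

The zero scheme $C$ of $\sigma$ is a smooth curve away from $L$, by Lemma 6.2(b). It meets $L$ at the $\rho$ zeros of $\psi$. At such a point, write $\sigma=(\sigma_1,\sigma_2)$ in a frame extending (6.1). Then $d\sigma_2$ is non-zero on the tangent line of $L$. The differential $d\sigma_1$ vanishes on that line, and it is non-zero for general $\alpha,\beta$. So $C$ is smooth at this point and is not tangent to $L$.

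Let $H=V(\ell)$ be a general plane containing $L$. It contains no component of $C$, and it meets $C$ transversally at the $\rho$ points. Use $\sigma$ and $\ell$ to add a generator of degree $m_{j-1}$, and call the result $\mathcal E$. This sheaf is curvilinear and $m_{j-1}$-regular, with $c_1(\mathcal E)=-c_{j-1}$ and $H^1_*(\mathcal E)=0$. At each of the $\rho$ points, it is presented by the regular system of parameters $(\sigma_1,\sigma_2,\ell)$.

*Step 2: An elementary transformation.* Let $Z$ consist of $r$ of these $\rho$ points. The sheaf $\mathcal E|_H$ is torsion-free on $H$, and its double dual $\mathcal V$ is locally free. At a point $w\in Z$ we have $\mathcal E|_H\cong\mathcal O_H\oplus\mathfrak m_{H,w}$. Let $\mathcal W\subset\mathcal V$ be the sheaf that equals $\mathcal V$ near $Z$ and equals $\mathcal E|_H$ elsewhere. Then there is an exact sequence
$$0\to\mathcal E|_H\to\mathcal W\to\mathcal O_Z\to0 .$$
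Since $\mathcal E|_H$ is $m_j$-regular, $\mathcal W(m_j)$ is globally generated.

Let $\tau$ be a general section of $\mathcal W(m_j)$. Its image in $\mathcal O_Z$ is non-zero at every point of $Z$. On the locus where $\mathcal E$ is locally free, its zero scheme is finite and reduced. Consider the map
$$\wedge\,\tau:\mathcal E|_H\to\mathcal O_H(m_j-c_{j-1}),$$
and call its image $\mathcal G$. On $\mathcal V$ the kernel of $\wedge\,\tau$ is generated by $\tau$. Hence its kernel on $\mathcal E|_H$ is $\mathcal I_{Z,H}\,\tau\cong\mathcal I_{Z,H}(-m_j)$.

Let $\mathcal F$ be the kernel of $\mathcal E(1)\to\mathcal G(1)$. We obtain exact sequences
$$0\to\mathcal F\to\mathcal E(1)\to\mathcal G(1)\to0, \tag{6.2}$$
$$0\to\mathcal E\xrightarrow{\ \ell\ }\mathcal F\to\mathcal I_{Z,H}(1-m_j)\to0 . \tag{6.3}$$
Since $\mathcal G$ is torsion-free on $H$, the sheaf $\mathcal F$ is reflexive by (6.2). We have $c_1(\mathcal F)=-c_j$.

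We check that $\mathcal F$ is curvilinear.

- Away from $H$, it is isomorphic to $\mathcal E(1)$.
- At $w\in Z$, the section $\tau$ is part of a basis of $\mathcal V$, and $\mathcal V=\mathcal E|_H+\mathcal O_H\tau$. So $\mathcal G\cong\mathcal O_H$ near $w$. By (6.2), $\mathcal Ext^1(\mathcal F,\mathcal O)$ is there a quotient of $\mathcal Ext^1(\mathcal E(1),\mathcal O)$.
- At $w\in H\setminus Z$, lift $\tau$ to a local section $\tilde\tau$ of $\mathcal E$. Locally we have
$$\mathcal F\cong\ell\mathcal E+\mathcal O\tilde\tau\cong(\mathcal E\oplus\mathcal O)/(\tilde\tau,-\ell).$$
The zero scheme of $\tilde\tau$ is empty or a smooth curve near $w$. This follows from the reducedness of the zeros of $\tau$ if $\mathcal E$ is free at $w$, and from Lemma 6.2(a) otherwise. It meets $H$ in finitely many points, so the local argument of Lemma 6.3 applies.

*Step 3: The cohomology of $\mathcal F$.* The set $Z$ is a complete intersection of type $(1,r)$ in $H$, and $m_j+r-1=m_{j+1}$. Since $H^1_*(\mathcal E)=0$, the sequence (6.3) is exact on global sections in every twist. Hence $H^0_*(\mathcal F)$ is generated in degrees $\le m_{j+1}$, and
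$$p(\mathcal F)=z^s+z^t+(1-z)\Big(\sum_{i=1}^{j+1}z^{m_i}-z^{m_{j+1}+1}\Big). \tag{6.4}$$

By regularity, $H^2(\mathcal E(m_{j+1}-2))=0$. So (6.3) gives a surjection
$$H^1(\mathcal F(m_{j+1}-2))\to H^1(\mathcal I_{Z,H}(r-2))\cong K .$$
Thus $H^1_*(\mathcal F)\ne0$.

On the other hand, $\mathcal G(1)\subset\mathcal O_H(m_j-c_j)$ has no sections, because $m_j\le m_k<c_k<c_j$. By (6.2), we get $H^1(\mathcal F)=0$.

*Step 4: The curve.* Add to $\mathcal F$ general generators of degrees
$$m_{j+1}+1,\ m_{j+2},\ \dots,\ m_k,$$
in this order. This is possible: when a generator of degree $m$ is added, all earlier generators have degree at most $m+1$.

The resulting sheaf $\mathcal F'$ is curvilinear, with $c_1(\mathcal F')=-c_k$ and $H^1_*(\mathcal F')\cong H^1_*(\mathcal F)$. By (6.4),
$$p(\mathcal F')=z^s+z^t+(1-z)\sum_{i=1}^kz^{m_i}.$$
Its generators have degree at most $m_k+1\le c_k$. By Lemma 6.2, a general section of $\mathcal F'(c_k)$ vanishes on a smooth curve $X$, and we have
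$$0\to\mathcal O(-c_k)\to\mathcal F'\to\mathcal I_X\to0 .$$

Therefore $p(I_X)$ is given by (2.2). So $X$ is non-empty and has character $N$. Finally, $H^1_*(\mathcal I_X)\cong H^1_*(\mathcal F)$ is non-zero and vanishes in degree zero. Hence $X$ is connected and is not ACM. ∎

## 7. Examples

**Example 7.1.** The character $(4,4,4,4)$ has $h$-vector $(1,2,3,4)$ and repeated entries $(4,4,4)$. Condition (T) would require $4>4$, so it fails. In Section 6 we then have $j=2$ and $r=\rho=1$, and the construction gives a smooth non-ACM curve of degree 10 and genus 11, as in Harris's example.

**Example 7.2.** The character $(5,5,5,6,6)$ has $h$-vector $(1,2,3,4,5,2)$ and repeated entries $(5,5,6)$. Condition (T) reads $6>5$. So every integral codimension two subscheme with this $h$-vector is ACM. However, $\lambda=(1,2,3,5,6)$ violates (F), so there are reduced non-ACM curves with this $h$-vector.

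The character $(6,6,6,7,7)$, with $h$-vector $(1,2,3,4,5,5,2)$, has the same pattern of repetitions. Here (T) would require $7>7$, so there are smooth non-ACM curves with this character.

**Remark 7.3.** An integral subscheme whose character has no gaps lies in a complete intersection of type $(s,t)$, and in none of smaller degree. The residual degree is
$$\sum_{i=1}^k(s+t-i-m_i)\ \ge\ \binom{k+1}{2}.$$
Thus the bound five in [CD1, CD2] only allows $k\le2$, where (T) is vacuous. Condition (T) can hold for arbitrarily large $k$ and arbitrarily large residual degree.

We can now answer [MN, Question 6.4], in every dimension.

**Corollary 7.4.** *An integral numerically ACM subscheme of codimension two that is not ACM has degree at least 10. If its degree is 10, then its $h$-vector is $(1,2,3,4)$.*

*Proof.* Let $X$ be such a subscheme. Theorem 3.1 gives $s\ge3$. Suppose that $s=3$. If $N$ has no gaps, then $k\le2$, and $X$ is ACM by Theorem 3.3. If $N$ has a gap, then $n_3\ge n_1+2$, so
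$$\deg X=n_1+n_2+n_3-3\ge3n_1-1 .$$
But $X$ lies in a complete intersection of type $(3,n_1)$. So it either equals this complete intersection or is linked to a linear space, and again it is ACM.

Hence $s\ge4$, and $\deg X=\sum\lambda_i\ge10$. Equality holds only for $\lambda=(1,2,3,4)$. ∎

Each of our three lists of forcing Hilbert functions is infinite. Nevertheless, Harris's phenomenon is the typical one.

**Corollary 7.5.** *Among the Hilbert functions of smooth connected ACM space curves of degree at most $d$, at most $\exp(O(\log^2d))$ force a smooth connected curve to be ACM. The total number of these Hilbert functions is at least $2^{\lfloor\sqrt d\rfloor-1}$.*

*Proof.* Assume (T), and put $\mu_j=m_j+j-s$. Since $m_{j-2}\ge t$, we get $\mu_{j+1}>\mu_j+\mu_{j-1}$. As $1\le\mu_1<\dots<\mu_k\le d$, it follows that $k=O(\log d)$. The character is determined by the integers $s,t,m_1,\dots,m_k$, all of which are at most $d$. This gives the first bound.

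For the second, there are $2^{s-1}$ characters without gaps that have length $s$ and $n_1=s$. Each has degree at most $s^2$. Now apply Theorem 2.1. ∎

We close with two problems that our results leave open.

**Question 7.6.** For $n>3$, the non-ACM varieties that we obtain in Theorem 3.3 are cones. Which characters force a *smooth* surface in $\mathbb P^4$, or a smooth threefold in $\mathbb P^5$, to be ACM? Condition (T) is sufficient, but we do not know the exact criterion.

**Question 7.7.** What are the analogues of (F) and (T) for reduced or integral subschemes of codimension at least three?
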